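\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tb}{\widetilde{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Intermediate limits and the mean value inequality]{Intermediate complex structure limits and the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Tosatti that, near an intermediate complex structure limit, the Ricci-flat K\"ahler metrics are uniformly asymptotic to the ansatz metrics on the generic region. The proof rests on the mean value inequality for the Ricci-flat metrics themselves, and uses neither Savin's small perturbation theorem nor its method.
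\end{abstract}

\maketitle

\section{Introduction}

This note concerns the collapsing of Ricci-flat K\"ahler metrics along a polarized degeneration $(X_t,L)$ of compact Calabi-Yau $n$-folds. Yau's theorem \cite{Ya} provides a Ricci-flat metric $\omega_{{\rm CY},t}\in c_1(L)$ on each $X_t$. Its behavior as $t\to0$ depends on the dimension $m$ of the essential skeleton. When $m>0$, the diameter is comparable to $|\log|t||^{1/2}$ \cite{LT}, and the metrics collapse once they are rescaled to unit size. For large complex structure limits, where $m=n$, the generic region has bounded geometry after its torus fibers are unwrapped. Savin's theorem \cite{Sa} then turns uniform convergence of potentials into convergence of metrics, as in the work of Y. Li \cite{Li}.

In the intermediate range $0<m<n$, a Calabi-Yau manifold of dimension $n-m$ shrinks along with the tori, and in general the curvature is unbounded. The standard examples are the hypersurfaces
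\begin{equation}\label{family}
X_t=\{F_0F_1\cdots F_m+tF=0\}
\end{equation}
in a Fano manifold. For $m=1$, Sun-Zhang \cite{SZ} described the metrics on such families by gluing. For all $0<m<n$, Li \cite{Li2} constructed ansatz metrics $\omega_t$ and proved that the potential of $\omega_{{\rm CY},t}-\omega_t$ is $o(|\log|t||)$. The ansatz is smooth on a generic region $U_t\subset X_t$, which can be chosen to carry as large a fraction of the volume as one likes. The definitions are recalled in Section \ref{setup}.

Our purpose is to give a simpler proof of the following result of Li-Tosatti \cite[Theorem 1.1]{LT2}.

\begin{theorem}\label{main}
For the family \eqref{family} with $0<m<n$, and for every choice of the generic region $U_t$,
\[
\lim_{t\to0}\|\omega_{{\rm CY},t}-\omega_t\|_{C^0(U_t,\omega_t)}=0.
\]
\end{theorem}

\begin{rmk}
As in \cite{LT2}, all derivatives converge as well in stretched coordinates, see Corollary \ref{higher}. We do not pursue the explicit rate given in \cite[Corollary 5.1]{LT2}.
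\end{rmk}

The proof in \cite{LT2} reworks Savin's argument in the collapsing setting. It establishes a truncated Harnack inequality by sliding paraboloids, iterates a blow-up argument down to the scale of the fibers, and applies Savin's theorem there. That argument is local. We use instead that $\omega_{{\rm CY},t}$ is a complete Ricci-flat metric, so that its subharmonic functions obey a mean value inequality which is insensitive to collapsing. This lets us pass from $L^1$ bounds to pointwise bounds in a single step, with no iteration over scales (Theorem \ref{mean}). We apply it to three functions:
\begin{enumerate}
\item the squared length of a vector field along the base, which shows that the fiberwise average of the potential has small Hessian;
\item the difference between this average and the potential, which is subharmonic up to a negligible error by the AM-GM inequality;
\item the usual quantity in the Chern-Lu inequality.
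\end{enumerate}
Li's convergence of potentials is the starting point of both proofs. Beyond that and textbook material, we quote only the mean value inequality of P. Li and Schoen \cite{LS} and the local form of Calabi's derivative estimates \cite{SW}.

\begin{rmk}
Several ingredients have earlier sources. Subtracting the fiberwise average of the potential in a second order estimate goes back to Song-Tian \cite{ST} and Tosatti \cite{To}, and Tosatti-Weinkove-Yang \cite{TWY} deduced uniform convergence of collapsing metrics from sharp trace bounds. Those papers treat holomorphic fibrations of a fixed manifold, where a global maximum principle is available. Subharmonicity of the lengths of holomorphic fields is central to Hein's Liouville theorem on $\mathbb{C}^m\times Y$ \cite{He}, which Li-Li-Zhang \cite{LLZ} approached by a mean value formula. There the metric is assumed from the outset to be uniformly equivalent to a product. The volume bound in Lemma \ref{balls} follows the proof of the diameter bound in \cite{LT}, and smoothing cutoff functions by the heat flow is a standard device, see e.g. \cite{MN}. An $L^1$ estimate similar to Lemma \ref{L1} is used in \cite{GSS} to compare distance functions in a fixed K\"ahler class.
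\end{rmk}

\section{Setup}\label{setup}

We write $d^c=\frac{i}{2\pi}(\bar\de-\de)$ and $T=|\log|t||$. To a K\"ahler form $\omega$ we associate the Riemannian metric $g=2\pi\,\omega(\cdot,J\cdot)$, whose Laplacian is $\tr_\omega dd^c$.

\subsection{The family}
Let $M$ be a Fano manifold of dimension $n+1$ with $-K_M=(d_0+\dots+d_m)L$, where $L$ is ample, the $d_i$ are positive integers and $0<m<n$. Take generic sections $F_i\in H^0(M,d_iL)$ and $F\in H^0(M,-K_M)$, whose divisors are smooth and meet transversely, and define $X_t$ by \eqref{family}. By adjunction and the Lefschetz theorem, $Y=\{F_0=\dots=F_m=0\}$ is a connected Calabi-Yau $(n-m)$-fold. Let $\omega_Y\in c_1(L|_Y)$ be its Ricci-flat metric. Fix a Hermitian metric on $L$ whose curvature $\omega_M$ is a K\"ahler form restricting to $\omega_Y$, and put
\[
x_i=-T^{-1}\log|F_i|,\qquad 0\leq i\leq m.
\]

\subsection{Ansatz metrics}
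Let $\Sigma=\{x_i\geq0,\ \sum x_i=1\}\subset\mathbb{R}^{m+1}$. Li \cite{Li2} constructs a convex function $u$ on $\mathbb{R}^{m+1}$, nonincreasing in each variable, and open subsets $\Sigma_0,\dots,\Sigma_m$ of the interior of $\Sigma$ whose union has full measure. Near $\Sigma_k$ the function $u$ is smooth and independent of $x_k$, and in the remaining $m$ variables it satisfies
\begin{equation}\label{realMA}
\det(D^2u)\Big(1+\sum d_iu_i\Big)^{n-m}=c_0>0,\qquad 1+\sum d_iu_i>0,
\end{equation}
where $u_i=\de u/\de x_i$; see \cite[Corollary 4.6, Lemmas 4.7 and 4.8]{Li2}. The ansatz is $\omega_t=\omega_M+T\,dd^cu(x_0,\dots,x_m)$. By \cite[Proposition 6.13]{Li2},
\begin{equation}\label{C0}
\omega_{{\rm CY},t}=\omega_t+T\,dd^c\psi,\qquad 0\leq\psi\leq\ve_t,\qquad \lim_{t\to 0}\ve_t=0.
\end{equation}
View $\Sigma_k$ as an open subset of $\mathbb{R}^m$ by omitting $x_k$. A \emph{generic region} is a set
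\[
U_t=\bigcup_{k=0}^m\{p\in X_t: (x_i(p))_{i\neq k}\in K_k\},
\]
where the $K_k\subset\Sigma_k$ are arbitrary compact sets independent of $t$.

By symmetry we consider only $k=0$. Write $x=(x_1,\dots,x_m)$, and for a ball $B\Subset\Sigma_0$ let $\tb=\{p\in X_t:x(p)\in B\}$. It suffices to prove Theorem \ref{main} on each $\tb$. There the equation of $X_t$ gives $x_0\geq1-\sum_{i\geq1}x_i-C/T$. A convex nonincreasing function is constant to the right of a critical point, so on all of $\tb$ the function $u$ depends only on $x$. We work with the rescaled metrics
\[
\omega=T^{-1}\omega_t,\qquad \omega'=T^{-1}\omega_{{\rm CY},t}=\omega+dd^c\psi.
\]
Their Riemannian metrics are $g,g'$ and their Laplacians are $\Delta,\Delta'$. We let $\mu$ be the volume measure of $g'$, normalized so that $\mu(X_t)=1$.

Throughout, $T$ is large. Unless a ball is specified, each estimate is asserted on $\tb$ for \emph{every} ball $B\Subset\Sigma_0$, with constants $c,C>0$ that may depend on $B$ but not on $t$. In particular $o(1)$ is uniform on each $\tb$, and ``$f\to0$ in $L^1$'' means $\int_{\tb}|f|\,d\mu\to0$.

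\subsection{Standard charts}
Cover $Y$ by finitely many charts $(z_0,\dots,z_m,y)$ of $M$ on which $L$ is trivialized and $z_i=F_i$. Then $|F_i|=|z_i|e^{-d_i\eta}$ with $dd^c\eta=\omega_M$. On $\tb$, the quantities $z_0,\dots,z_m$ and $t/(z_1\cdots z_m)$ are all $O(e^{-cT})$. Hence the equation $z_0=-tF/(z_1\cdots z_m)$ determines $z_0$ as a holomorphic function of the other variables. Around $p\in\tb$ we use the coordinates
\[
\xi_i=T^{-1/2}\log\frac{z_i}{z_i(p)}\quad(1\leq i\leq m),\qquad y-y(p),
\]
ranging over a ball $\mathcal{U}\subset\mathbb{C}^n$ of fixed radius. We call this a \emph{standard chart}. The map $\mathcal{U}\to X_t$ is a local biholomorphism and is at most $CT^{m/2}$-to-one. We write $\approx$ for equality up to an error which is $O(e^{-cT})$ in each $C^k$ norm of the standard charts. For instance $z_i\approx0$.

We have $T^{1/2}x_i=\mathrm{const}-\operatorname{Re}\xi_i+T^{-1/2}d_i\eta$, and for any smooth function $v(x)$,
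\begin{equation}\label{ddc}
T^{-1}\omega_M+dd^cv=\sum v_{ij}\,dx_i\wedge d^cx_j+\Big(1+\sum d_iv_i\Big)T^{-1}\omega_M.
\end{equation}
Taking $v=u$, we see that in standard charts $T\omega$ is uniformly equivalent to the Euclidean metric, with bounded derivatives of every order. It follows that
\begin{equation}\label{bounds}
|\mathrm{Rm}(g)|_g\leq CT,\qquad |dd^cv|_g\leq C(|Dv|+|D^2v|).
\end{equation}

\subsection{The model}
Let $N$ be the set of points $(s_1,\dots,s_m)$ in the total space of $\bigoplus_{i=1}^mL^{d_i}\to Y$ with all $s_i\neq0$. Denote its complex structure by $J_0$ and the corresponding operator by $d_0^c$. The functions $x_i=-T^{-1}\log|s_i|$ identify $N$ with $\mathbb{R}^m\times Z$, where $Z=\{|s_1|=\dots=|s_m|=1\}$ is a principal torus bundle over $Y$. Let $\sigma$ be the torus-invariant probability measure on $Z$ which projects to a multiple of $\omega_Y^{n-m}$.

Formula \eqref{ddc} holds on $N$ with $\omega_Y$ in place of $\omega_M$. So over $\Sigma_0$ the form $\omega_0=T^{-1}\omega_Y+dd_0^cu$ is K\"ahler, with metric
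\begin{equation}\label{g0}
g_0=\sum u_{ij}\,(dx_i\,dx_j+T^{-2}\alpha_i\alpha_j)+\Big(1+\sum d_iu_i\Big)T^{-1}g_Y,
\end{equation}
where the $\alpha_i$ are the connection forms of $Z$. By \eqref{realMA}, $T^n\omega_0^n$ is a fixed multiple of $dx\,d\sigma$. We record the familiar comparison of $X_t$ with this model.

\begin{lemma}\label{model}
There is a diffeomorphism $\tb\cong B\times Z$ preserving $x$, under which $J\approx J_0$ and $\omega\approx\omega_0$. Moreover $\omega'^n/\omega^n\approx\lambda_t$ for constants $\lambda_t\to1$. In particular, the measures $\mu$, $T^n\omega^n$ and $dx\,d\sigma$ are uniformly equivalent on $\tb$.
\end{lemma}

\begin{proof}
Fix a smooth retraction $\mathrm{pr}$ of a tubular neighborhood of $Y$ onto $Y$, and a unitary isomorphism $L\cong\mathrm{pr}^*(L|_Y)$ which is the identity along $Y$. Then $G=(\mathrm{pr};F_1,\dots,F_m)$ maps $\tb$ to $N$ and preserves $x$. In local coordinates, $G$ changes $\log z_i$ and $y$ by fixed smooth functions of $(z,y)$ that vanish on $Y$. Thus $G\approx\mathrm{id}$ with respect to the standard charts and their analogues on $N$, and $G$ is a local diffeomorphism. Two points with the same image are exponentially close in a common chart, so they coincide. Since the fibers of $x$ are compact and $Z$ is connected, $G$ maps onto $B\times Z$. This proves the first statement.

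The holomorphic volume form of $X_t$ is the residue
\[
\frac{\beta\,dz_1\wedge\dots\wedge dz_m\wedge dy}{z_1\cdots z_m+t\,\de F/\de z_0}\approx d\log z_1\wedge\dots\wedge d\log z_m\wedge\Omega_Y,
\]
where $\beta$ is a fixed nowhere vanishing holomorphic function and $\Omega_Y=\beta|_Y\,dy$ trivializes $K_Y$. As $\omega'$ and $\omega_Y$ are Ricci-flat, we get $\omega'^n/(\lambda_t\omega^n)\approx1$ for some constant $\lambda_t>0$. Now fix $\delta>0$ and let $x_*$ be the center of $B$. By \eqref{C0}, the function $\psi-\delta|x-x_*|^2$ has an interior maximum on $\tb$ for $T$ large, and there $\omega'\leq(1+C\delta)\omega$. Likewise $\omega'\geq(1-C\delta)\omega$ at a minimum of $\psi+\delta|x-x_*|^2$. Hence $\lambda_t\to1$.
\end{proof}

\section{Mean value inequality}

In this section we show that the metrics converge in $L^1$, and set up the tool which converts $L^1$ bounds into pointwise ones. If $\alpha,\beta$ are positive $(1,1)$-forms and $\kappa_j$ are the eigenvalues of $\beta$ with respect to $\alpha$, put
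\[
Q(\alpha,\beta)=\tr_\alpha\beta-n-\log\frac{\beta^n}{\alpha^n}=\sum_j(\kappa_j-1-\log\kappa_j)\geq0.
\]
Considering one eigenvalue at a time, we see that
\begin{equation}\label{Q}
|\beta-\alpha|_\alpha\leq C_n\big(Q+\sqrt{Q}\big).
\end{equation}

\begin{lemma}\label{L1}
We have $\Delta\psi\geq-o(1)$, and $|dd^c\psi|_g+|d\psi|_g\to0$ in $L^1$.
\end{lemma}

\begin{proof}
By Lemma \ref{model}, $0\leq Q(\omega,\omega')=\Delta\psi+o(1)$. Let $\chi(x)\geq0$ be a cutoff function, so that $|\Delta\chi|\leq C$ by \eqref{bounds}. Integrating against $T^n\omega^n$ and using \eqref{C0},
\[
\int\chi\,Q(\omega,\omega')=\int\psi\,\Delta\chi+o(1)\to0.
\]
By \eqref{Q}, $|dd^c\psi|_g\to0$ in $L^1$. Finally, $\int\chi|d\psi|_g^2=\int(\frac12\psi^2\Delta\chi-\chi\psi\Delta\psi)\to0$.
\end{proof}

Put $S=\tr_{\omega'}\omega$, and note that $S\geq n-o(1)$ by AM-GM. We have no upper bound for $S$ yet, but the identity $\Delta'\psi=n-S$ lets us absorb it. Namely, suppose that $f$ is smooth and $\Delta'f\geq-AS$ on $\{f>0\}$, for a constant $A\geq0$. Since $\psi\geq0$, we have $\Delta'(f-A\psi)\geq-An$ wherever $f-A\psi>0$. So the Lipschitz function $\hat f=(f-A\psi)_+$ satisfies
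\begin{equation}\label{absorb}
\Delta'\hat f\geq-An\ \text{ weakly},\qquad f-A\ve_t\leq\hat f\leq f_+.
\end{equation}

\begin{lemma}\label{balls}
Let $B'\Subset B$ be concentric balls. There is $c>0$ such that for all $p\in\tb'$ and $0<r\leq c$, the geodesic ball $B_{g'}(p,r)$ lies in $\tb$ and has $\mu(B_{g'}(p,r))\geq cr^{2n}$.
\end{lemma}

\begin{proof}
Let $P_\tau$ be the heat semigroup of the compact manifold $(X_t,g')$. Regard $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ as a function on $X_t$. By \eqref{bounds}, $\Delta'\chi\geq-AS$ for some fixed $A$. So \eqref{absorb} holds on $X_t$, with $\hat\chi$ extended by zero, and
\begin{equation}\label{heat}
P_\tau\chi\geq P_\tau\hat\chi\geq\hat\chi-An\tau\geq\chi-A(\ve_t+n\tau).
\end{equation}
Since $g'$ is Ricci-flat, Bochner's formula shows that $2\tau|dP_\tau\chi|^2_{g'}+(P_\tau\chi)^2$ is a subsolution of the heat equation. Hence $|dP_\tau\chi|_{g'}\leq(2\tau)^{-1/2}$.

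Choose a concentric sphere $\Gamma$ strictly between $\de B'$ and $\de B$. Take two such functions $\chi_1,\chi_2$ with disjoint supports, equal to $1$ on $B'$ and on $\Gamma$ respectively. For a small fixed $\tau$ and all large $T$, \eqref{heat} gives
\[
P_\tau\chi_1\geq\tfrac34\ \text{ on }\tb',\qquad P_\tau\chi_1\leq1-P_\tau\chi_2\leq\tfrac14\ \text{ on }\{x\in\Gamma\}.
\]
A path which starts in $\tb'$ and leaves $\tb$ must cross $\{x\in\Gamma\}$, so its $g'$-length is at least $\sqrt{\tau/2}$. This proves the inclusion.

For the volume bound, let $\rho=\mathrm{dist}_{g'}(p,\cdot)$. By \eqref{g0}, $g\leq Cg_*$ for a fixed product metric $g_*$ on $B\times Z$. Thus $|d\rho|^2_{g_*}\leq C\tr_\omega\omega'$ almost everywhere, and this is bounded in $L^1$ by Lemma \ref{L1}. By the Poincar\'e inequality for $g_*$, we get $\mu\{|\rho-R|<C_1\}\geq c$, where $R$ is the mean of $\rho$ on $B\times Z$ and $C_1$ is uniform. If $R>C_1$, the Bishop-Gromov inequality bounds the measure of this annulus by $1-\big(\frac{R-C_1}{R+C_1}\big)^{2n}$. Therefore $R\leq C$, and $\mu(B_{g'}(p,C+C_1))\geq c$. A second use of Bishop-Gromov finishes the proof.
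\end{proof}

The mean value inequality \cite[Theorem 2.1]{LS} states the following. On a complete noncompact manifold with $\mathrm{Ric}\geq0$, the value of a nonnegative Lipschitz subharmonic function on a geodesic ball at the center is at most a dimensional constant times its average over the ball.

\begin{theorem}\label{mean}
Let $B'\Subset B$ be concentric balls and let $A\geq0$ be fixed. If $f=f_t$ are smooth functions on $\tb$ with
\[
\Delta'f\geq-AS\ \text{ on }\{f>0\},\qquad \int_{\tb}f_+\,d\mu\to0,
\]
then $f\leq o(1)$ on $\tb'$.
\end{theorem}

\begin{proof}
By \eqref{absorb}, the function $\hat f+\frac12Ans^2$ is nonnegative and subharmonic on the open subset $\tb\times\mathbb{R}$ of the Ricci-flat manifold $(X_t\times\mathbb{R},g'+ds^2)$. Apply the mean value inequality on the ball of radius $r\leq c$ about $(p,0)$, where $p\in\tb'$. By Lemma \ref{balls},
\[
f(p)\leq A\ve_t+\hat f(p)\leq A\ve_t+Cr^{-2n}\int_{\tb}f_+\,d\mu+CAr^2.
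\]
Let $t\to0$ and then $r\to0$.
\end{proof}

Our first application reduces Theorem \ref{main} to an estimate on potentials.

\begin{corollary}\label{schwarz}
Let $B'\Subset B$ be concentric balls, and let $\vp=\vp_t$ be bounded smooth functions on $\tb$ with $\omega'-dd^c\vp\geq(1-o(1))\omega$. For each fixed $0<\delta\leq1$,
\[
\log\frac Sn\leq\delta+C\delta^{-1}\,T\operatorname{osc}_{\tb}\vp+o(1)\quad\text{on }\tb'.
\]
\end{corollary}

\begin{proof}
Since $\omega'$ is Ricci-flat and the bisectional curvature of $\omega$ is at most $CT$, the Chern-Lu inequality \cite{Lu} reads $\Delta'\log S\geq-C_0TS$. Normalize $\inf_{\tb}\vp=0$, and set
\[
f=\log\frac Sn-\delta-4C_0\delta^{-1}T\vp.
\]
Where $f>0$ we have $n\leq e^{-\delta}S\leq(1-\frac\delta2)S$, and therefore
\[
-\Delta'\vp\geq(1-o(1))S-n\geq\tfrac\delta4S.
\]
Thus $\Delta'f\geq0$ on $\{f>0\}$. Maclaurin's inequality gives
\[
\frac Sn\leq\Big(\frac{\tr_\omega\omega'}{n}\Big)^{n-1}\frac{\omega^n}{\omega'^n},
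\]
so $f_+\leq|\Delta\psi|+o(1)$, which tends to $0$ in $L^1$. Now apply Theorem \ref{mean}.
\end{proof}

Already the choice $\vp=\psi$, $\delta=1$ gives $S\leq e^{o(T)}$. Since $\omega'^n/\omega^n\to1$, this means
\begin{equation}\label{crude}
e^{-o(T)}\omega\leq\omega'\leq e^{o(T)}\omega.
\end{equation}
This rough bound is enough to make the difference between $J$ and $J_0$ harmless. Indeed, suppose that a Ricci-flat K\"ahler metric on a fixed Euclidean ball lies between $\Lambda^{-1}$ and $\Lambda$ times the Euclidean metric. Then by \cite[Corollary 1.2]{SW}, applied to a stationary flow,
\begin{equation}\label{calabi}
\text{its $C^k$ norm on the ball of half the radius is at most }C_k\Lambda^{a_k},
\end{equation}
with $C_k,a_k$ independent of the metric and of $\Lambda$. So, after shrinking the standard charts by a fixed factor, $T\omega'$ and its inverse have all $C^k$ norms bounded by $e^{o(T)}$. The same holds for $\psi$, by the Schauder estimates for $\Delta\psi=\tr_\omega\omega'-n$. Factors of size $e^{o(T)}$ do not affect the relation $\approx$. Consequently $\omega_0':=\omega_0+dd_0^c\psi$ is K\"ahler for $J_0$, and
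\begin{equation}\label{transfer}
\omega_0'\approx\omega',\qquad (\omega_0')^n/\omega_0^n\approx\lambda_t,\qquad \Delta'f\approx\tr_{\omega_0'}dd_0^cf
\end{equation}
for any $f$ whose $C^k$ norms are bounded by $e^{o(T)}$.

\section{Fiberwise averaging argument}

For a function $f$ on $\tb\cong B\times Z$, let $\av f(x)=\int_Zf(x,\cdot)\,d\sigma$, and put
\[
w=\av\psi.
\]
Like $\psi$, it has $C^k$ norms bounded by $e^{o(T)}$. We want to apply Corollary \ref{schwarz} to $\vp=\psi-w$, so we need to show that $dd^cw$ and $T(\psi-w)$ are both small.

We start with a computation in the model. The tangent bundle of $N$ splits as $\mathcal{V}\oplus\mathcal{H}$, where $\mathcal{V}$ is tangent to the fibers of $N\to Y$ and $\mathcal{H}$ is the common kernel of the forms $dx_i,d_0^cx_i$. A torus-invariant function is a function $f(x,y)$ with $y\in Y$, and the chain rule gives
\begin{equation}\label{blocks}
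dd_0^cf|_{\mathcal{V}}=\sum f_{ij}\,dx_i\wedge d_0^cx_j,\qquad dd_0^cf|_{\mathcal{H}}=dd^c_Yf+\Big(\sum d_if_i\Big)T^{-1}\omega_Y.
\end{equation}
Let $\Theta=T^{-1}\omega_Y+dd_0^cv(x)$ be any K\"ahler form of ansatz type. It makes $\mathcal{V}$ and $\mathcal{H}$ orthogonal, so with $(v^{ij})=(D^2v)^{-1}$,
\[
\tr_\Theta dd_0^cf=\sum v^{ij}f_{ij}+\frac{(n-m)\sum d_if_i+T\Delta_Yf}{1+\sum d_iv_i}.
\]
The coefficients depend only on $x$, and $\Delta_Yf$ integrates to zero over $Y$. Hence
\begin{equation}\label{commute}
\av{\tr_\Theta dd_0^cf}=\tr_\Theta dd_0^c\av f.
\end{equation}
The torus preserves $J_0$ and $\Theta$, so by first averaging over it we obtain \eqref{commute} for every smooth $f$.

\begin{lemma}\label{hessian}
We have $|Dw|+|D^2w|=o(1)$, and hence $|dd^cw|_g=o(1)$.
\end{lemma}

\begin{proof}
Let $b\in\mathbb{R}^m$ be a unit vector, which may depend on $t$, and let $V=\sum b_i\,\de/\de x_i$ on $B\times Z$. This real vector field rescales the $s_i$. It is therefore $J_0$-holomorphic, and $J_0V$ is an infinitesimal generator of the torus action. Consider
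\[
f=|V|^2_{g'}-D^2u(b,b)\approx2\pi\,dd_0^c\psi(V,J_0V)=V^2\psi+(J_0V)^2\psi.
\]
Since $|V|_g\leq C$, Lemma \ref{L1} shows that $f\to0$ in $L^1$.

In a standard chart, $V\approx W:=-T^{1/2}\sum b_i\,\de/\de(\operatorname{Re}\xi_i)$. The field $W$ is $J$-holomorphic and $g'$ is Ricci-flat, so $\Delta'|W|_{g'}^2\geq0$ by Bochner's formula. The $e^{o(T)}$ bounds on $g'$ give $\Delta'|V|^2_{g'}\approx\Delta'|W|^2_{g'}$. Applying \eqref{bounds} to the function $D^2u(b,b)$, we obtain $\Delta'f\geq-CS$. Theorem \ref{mean} now gives $f\leq o(1)$. Averaging over $Z$ removes the term $(J_0V)^2\psi$ and leaves $D^2w(b,b)\leq o(1)$. As $b$ was arbitrary,
\[
D^2w\leq o(1)\,\mathrm{Id}.
\]
Together with $0\leq w\leq\ve_t$ and Taylor's formula, this gives $|Dw|\leq\sqrt{2\ve_t}$. Next, \eqref{commute} with $\Theta=\omega_0$ and Lemma \ref{L1} give
\[
\sum u^{ij}w_{ij}=\av{\Delta\psi}+o(1)\geq-o(1).
\]
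The last two displays force $D^2w=o(1)$, and \eqref{bounds} then bounds $dd^cw$.
\end{proof}

\begin{theorem}\label{osc}
The function $\Phi=T(\psi-w)$ is $o(1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Phi\to0$ in $L^1$.} Norms in this step are taken with respect to $g_0$ and $dx\,d\sigma$ on $B\times Z$. Let $\psi^\circ$ be the average of $\psi$ under the torus action. By \eqref{g0} the standard generators of this action have length $O(T^{-1})$, so the Poincar\'e inequality on the orbits gives
\[
T\|\psi-\psi^\circ\|_{L^1}\leq C\|d\psi\|_{L^1}.
\]
The mean of $\psi^\circ(x,\cdot)$ over $Y$ is $w(x)$. By Green's formula on the fixed manifold $Y$, followed by the second identity in \eqref{blocks},
\[
T\|\psi^\circ-w\|_{L^1}\leq CT\|\Delta_Y\psi^\circ\|_{L^1}\leq C\big(\|dd_0^c\psi^\circ\|_{L^1}+\|d\psi^\circ\|_{L^1}\big).
\]
The torus acts by holomorphic isometries, so the last two norms are bounded by those of $\psi$. These tend to zero by Lemma \ref{L1} and \eqref{transfer}.

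\smallskip
\emph{Step 2: $\Phi\geq-o(1)$.} The form $\Theta=\omega_0+dd_0^cw$ is K\"ahler by Lemma \ref{hessian}. Since $\omega_0'-\Theta=dd_0^c(\psi-w)$ and $\av{\psi-w}=0$, \eqref{commute} and AM-GM give
\[
1=\tfrac1n\av{\tr_\Theta\omega_0'}\geq\av{q},\qquad\text{where } q=\big((\omega_0')^n/\Theta^n\big)^{1/n}.
\]
By \eqref{transfer}, $q\approx(\lambda_t\omega_0^n/\Theta^n)^{1/n}$, which depends only on $x$. So $q\leq1+Ce^{-cT}$ at every point. Using AM-GM with the two forms exchanged,
\[
\Delta'(w-\psi)\approx\tr_{\omega_0'}\Theta-n\geq n(q^{-1}-1)\geq-Ce^{-cT}.
\]
Thus $\Delta'(-\Phi)\geq-o(1)\geq-S$. By Step 1, Theorem \ref{mean} applies to $-\Phi$.

\smallskip
\emph{Step 3: $\Phi\leq o(1)$.} Since $\av\Phi=0$, Step 2 implies $\av{|\Phi|}=o(1)$ uniformly in $x$. The standard chart $\mathcal{U}$ centered at $p$ covers its image at most $CT^{m/2}$ times. This image lies over a ball in $\mathbb{R}^m$ of volume $CT^{-m/2}$. The Lebesgue measure of $\mathcal{U}$ is comparable to $T^n\omega^n$, hence to $dx\,d\sigma$. Therefore $\int_{\mathcal{U}}|\Phi|=o(1)$.

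By Lemma \ref{hessian}, $dd^c\Phi=T(\omega'-\omega-dd^cw)\geq-2T\omega$, so the Euclidean Laplacian of $\Phi$ on $\mathcal{U}$ is at least $-C$. The Euclidean mean value inequality gives, for all small $r$,
\[
\Phi(p)\leq Cr^{-2n}\int_{\mathcal{U}}|\Phi|+Cr^2.
\]
Let $t\to0$ and then $r\to0$.
\end{proof}

\section{Metric convergence on the generic region}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\vp=\psi-w$. Lemma \ref{hessian} gives
\[
\omega'-dd^c\vp=\omega+dd^cw\geq(1-o(1))\omega,
\]
and Theorem \ref{osc} gives $T\operatorname{osc}_{\tb}\vp\to0$. Since $\delta$ in Corollary \ref{schwarz} is arbitrary, $S\leq n+o(1)$. As $\omega'^n/\omega^n\to1$, it follows that $Q(\omega',\omega)=o(1)$. By \eqref{Q}, the eigenvalues of $\omega$ with respect to $\omega'$ tend to $1$ uniformly on each $\tb$. Hence
\[
|\omega_{{\rm CY},t}-\omega_t|_{\omega_t}=|\omega'-\omega|_\omega=o(1).
\]
Each $K_k$ is covered by finitely many balls $B\Subset\Sigma_k$, so the convergence is uniform on $U_t$.
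\end{proof}

\begin{corollary}\label{higher}
For every $k\geq0$, the $C^k$ norm of $\omega_{{\rm CY},t}-\omega_t$ in the standard chart centered at $p$ tends to zero, uniformly for $p\in U_t$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a slightly larger generic region. Then \eqref{calabi} holds for $\omega_{{\rm CY},t}$ with $\Lambda$ independent of $t$. So $\omega_{{\rm CY},t}-\omega_t$ is bounded in every $C^k$ and tends to zero in $C^0$, and the claim follows by interpolation.
\end{proof}

\end{document}
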